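# The shape of the spectrum of a Frobenius meander

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $h_k$ be the multiplicity of $k$ in the spectrum of a Frobenius seaweed subalgebra of $\mathfrak{sl}(n)$, and let $N$ be the largest eigenvalue. The spectrum is known to be symmetric and unbroken, but the conjecture that it is strictly unimodal was recently disproved. We show that the outer half of that conjecture holds for every such algebra. More generally, if $k<l\le N$, then $h_k\ge h_l$ when $k+l\ge N+2$, and $h_k>h_l$ when $k+l\ge N+3$. These thresholds are optimal up to an additive constant.

We also determine all limiting shapes of the spectrum near its center. In particular, $h_2,\dots,h_K$ can occur in any order, and the central multiplicities need not be the largest. Finally, meanders with only six blocks have spectra with arbitrarily many local maxima.

## 1. Introduction

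Dergachev & Kirillov [6] attached to each seaweed subalgebra of $\mathfrak{sl}(n)$ a planar graph, its meander. They showed that the algebra is Frobenius exactly when this graph is a single path.

Recall that a complex Lie algebra $\mathfrak f$ is *Frobenius* if the form $\varphi([x,y])$ is non-degenerate for some $\varphi\in\mathfrak f^*$. The *principal element* $\hat\varphi$ is then defined by $\varphi\circ\operatorname{ad}\hat\varphi=\varphi$. For a seaweed, the spectrum of $\operatorname{ad}\hat\varphi$ consists of integers and does not depend on $\varphi$ [7, 12]. We write $h_k$ for the multiplicity of $k$, and $N$ for the largest eigenvalue.

The main theorem of Coll, Magnant & Wang [5] says that this spectrum is symmetric and unbroken: $h_k=h_{1-k}$, and $h_k>0$ for $1\le k\le N$. See also [4], and see Cameron et al. [1] for the other Lie types. Conjecture 21 of [5] predicted that $h_1>h_2>\dots>h_N$.

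Mayers & Russoniello [11] proved unimodality for several families. For maximal parabolics, whose meanders have three blocks, Giaquinto, Irving, Lauve & Mastnak [8] proved unimodality and Coll [2] proved the full conjecture. Coll [3] then disproved the conjecture in general by constructing spectra with arbitrarily long rises $h_3<h_4<\cdots$. His first displayed counterexample has 43 blocks. It remains to ask which comparisons between multiplicities hold for all Frobenius meanders.

In Section 3, we group the winding up moves of [5] so that their effect on the spectrum involves no subtraction. In Section 4.1, we deduce our main result, Theorem 8: for every Frobenius meander and all $k<l\le N$,
$$h_k\ge h_l\quad\text{if } k+l\ge N+2,\qquad\qquad h_k>h_l\quad\text{if } k+l\ge N+3.$$
The case $l=N$, together with the simpler inequality $h_1>h_2$, gives unbrokenness. The case $l=k+1$ gives the conjectured inequality $h_k>h_{k+1}$ for all $N/2+1\le k<N$. Coll's examples show that the comparison can fail for every pair with $k\ge3$ and $k+l\le N-2$. Our inequalities resemble those of Hibi [10] for pure $O$-sequences, and, as in Hausel's work on those sequences [9], they come from products of chains.

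In Section 4.2, we characterize the limiting shapes of the spectrum near its center. It follows that $h_1>h_2$ is the only comparison $h_k\ge h_l$, $1\le k<l$, that holds regardless of $N$. In Section 4.3, we produce arbitrarily many local maxima with six blocks. Section 5 lists what remains open.

## 2. Meanders

**Definition 1.** *A* meander *has vertices $1,\dots,n$, divided into consecutive intervals in two ways. The intervals are called the* top blocks *and the* bottom blocks. *In each block, the $i$-th vertex from the left is joined to the $i$-th vertex from the right whenever these are distinct. The meander is* Frobenius *if the resulting multigraph is a single path, and* parabolic *if it has only one bottom block.*

A Frobenius meander has an integer *height* function $\eta$, unique up to a constant, such that for $i<j$,
$$\eta(i)=\eta(j)+1\ \text{ on a bottom edge } ij,\qquad \eta(j)=\eta(i)+1\ \text{ on a top edge } ij.$$
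We use the standard description of the spectrum ([5, Section 4.2], [4], [3, Section 2]). It consists of $n-1$ zeros and the numbers $\eta(i)-\eta(j)$, where either $i<j$ lie in one bottom block or $i>j$ lie in one top block.

Put $S=\sum_k h_kq^k$. *Flipping* a meander exchanges top and bottom. This negates the heights and preserves $S$.

The *histogram* of a set of vertices is the sum of $q^{\eta(i)}$ over that set. We denote a block and its histogram by the same letter, and we write $W$ for the histogram of all the vertices. Set
$$F^*(q)=F(q^{-1}),\qquad [m]=1+q+\dots+q^{m-1},\qquad [0]=0.$$
The calculation for even blocks in the next lemma also appears in [3].

**Lemma 2 (Block Formula).** *Let $G=\sum FF^*$, summed over all top and bottom blocks $F$ of a Frobenius meander. Then*
$$(1+q^{-1})S=G-2.$$

*Proof:* Assign the $n-1$ zeros to the $n-1$ edges. Let $X$ be the histogram of the lower ends of the edges of a block $F$.

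If the block has even size, then $F=(1+q)X$. Pairs within the two halves, together with the assigned zeros, contribute $XX^*$ to $S$. Pairs between the halves contribute $qXX^*$. Multiplying the total by $1+q^{-1}$ gives $FF^*$.

If the block has a middle vertex, of height $y$, then $F=(1+q)X+q^y$. The middle vertex contributes a further $q^{1-y}X+q^yX^*$, and multiplying the total by $1+q^{-1}$ now gives $FF^*-1$. Since there are $n-1$ edges, exactly two blocks have odd size. $\square$

As $G=G^*$, we recover the symmetry $h_k=h_{1-k}$. Comparing coefficients gives
$$h_1-h_2+2=G_0-G_1=\tfrac12\sum_F\|(1-q)F\|^2, \tag{1}$$
where subscripts denote coefficients and $\|\cdot\|^2$ is the sum of the squared coefficients.

## 3. Winding up without subtraction

Let $C$ and $D$ be the first two bottom blocks of a meander, of sizes $c$ and $d$. For $m\ge1$, the move $\beta_m$ does two things:

1. It replaces $C$ and $D$ by one bottom block $A$ of size $mc+(m+1)d$.
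2. It inserts a new first top block $B$ of size $(m-1)c+md$.

We also allow $D$ to be the first bottom block and $C$ to be empty, with histogram $0$. We denote this version by $\beta_m^0$. The moves $\tau_m$ and $\tau_m^0$ are defined in the same way, with top and bottom exchanged.

In the language of [5], each of these moves reverses a Pure Contraction or a Block Elimination and then performs $m-1$ Rotation Expansions. The underlying reduction is due to Panyushev [13]. For maximal parabolics, the histogram formula below is essentially the Euclidean lifting of [2]; see also [8].

**Lemma 3 (Winding Up).** *Let $M'$ be obtained from $M$ by $\beta_m$ or $\beta_m^0$. Then $M'$ is Frobenius if and only if $M$ is. In that case the heights of $M'$ can be chosen so that*
$$A=[m]C+[m+1]D,\qquad B=q\big([m-1]C+[m]D\big), \tag{2}$$
*and all other blocks keep their histograms. The same holds for $\tau_m$ and $\tau_m^0$, with $q$ replaced by $q^{-1}$ in the coefficients of $C$ and $D$. Every Frobenius meander arises from the one-vertex meander by a sequence of these moves.*

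*Proof:* All degrees are at most two, so a meander is Frobenius exactly when it is connected and has no cycle. We use induction on $m$.

**Case 1.** $m=1$.

The move places a reversed copy of $D$ in front of $C$, and it joins each $u\in D$ to its copy $u'$ by a bottom edge. An old edge $uv$ of $D$ becomes the path $u,u',v',v$, and a middle vertex of $D$ acquires a pendant edge. Connectedness and the existence of cycles are unaffected. Setting $\eta(u')=\eta(u)+1$ gives a height function with $A=C+(1+q)D$ and $B=qD$.

**Case 2.** *Passing from $m$ to $m+1$.*

Let $A$ and $B$ be the new blocks for the parameter $m$, and let $E$ be the set of vertices of $A$ outside $B$. By (2), its histogram is $A-B=C+D$.

Delete the vertices of $B$ and the edges of $A$. In front of $E$, place a reversed copy of $A$, with all heights raised by one, as the new first top block. The new first bottom block consists of this copy together with $E$. Its edges are the copies of the old edges of $B$, and the edges joining each vertex of $E$ to its copy. Contracting the latter edges returns the old graph.

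The new heights satisfy the edge conditions. The new bottom and top histograms are $qA+C+D$ and $qA$, which is (2) for $m+1$.

The assertion for $\tau_m$ and $\tau_m^0$ follows by flipping.

Finally, consider a Frobenius meander with $n\ge2$ whose first bottom and top blocks have sizes $a$ and $b$. If $a=b$, the graph is disconnected or has a cycle. So, after flipping, we may assume that $e=a-b>0$. Write $b=(m-1)e+d$ with $1\le d\le e$, and put $c=e-d$. Then $a=mc+(m+1)d$ and $b=(m-1)c+md$. Hence the meander comes from a smaller Frobenius meander by $\beta_m$ or $\beta_m^0$. $\square$

**Lemma 4.** *The move $\beta_m$ or $\beta_m^0$ adds to $S$ the polynomial*
$$[m+1][m]^*DD^*+[m][m-1]^*CC^*+q[m][m]^*DC^*+[m][m]^*CD^*. \tag{3}$$

*Proof:* By Lemma 2, the increment times $1+q^{-1}$ is $AA^*+BB^*-CC^*-DD^*$. Substitute (2), and apply the identities
$$[j+1][j+1]^*+[j][j]^*-1=(1+q^{-1})[j+1][j]^*\qquad(j=m,\ m-1),$$
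$$[m+1][m]^*+[m][m-1]^*=(1+q)[m][m]^*.$$
Both follow from $[j]=(1-q^j)/(1-q)$. $\square$

For example, the meander $\frac{1|4}{2|3}$ is built by $\beta_2^0,\tau_1,\beta_1^0$. The three increments are
$$q^{-1}+2+2q+q^2,\qquad q^{-2}[6],\qquad 1+q.$$
Their sum has coefficients $1,2,4,4,2,1$, as in [5].

## 4. The shape of the spectrum

*4.1. The outer half*

**Definition 5.** *A* brick *is a product $Q=q^s[e_1+1]\cdots[e_r+1]$ with $r\ge0$ and $e_1\ge\dots\ge e_r\ge1$. Its* length *is $e=\sum e_i$, and its* support *is the integer interval $[s,t]$, where $t=s+e$. We put $s(Q)=s$ and $w(Q)=e_1$, with $w(Q)=0$ if $r=0$.*

Bricks are closed under multiplication and under $Q\mapsto Q^*$. We need the following standard consequence of the Clebsch–Gordan rule.

**Fact 6.** *The coefficients of a brick $Q$ with support $[s,t]$ are symmetric and unimodal about $(s+t)/2$. Moreover, $Q_j>Q_{j+1}$ whenever*
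$$\max\{s+w(Q),\,(s+t)/2\}\le j\le t.$$

*Proof:* Let $V_i$ be the irreducible $\mathfrak{sl}(2)$-module of dimension $i+1$. Up to a shift, $Q$ lists the weight multiplicities of $V_{e_1}\otimes\dots\otimes V_{e_r}$. So for $2j\ge s+t$, the difference $Q_j-Q_{j+1}$ is the multiplicity of $V_{2j-s-t}$.

It suffices to show that $V_a$ occurs whenever $a\equiv e\pmod 2$ and $\max(0,2e_1-e)\le a\le e$. This is clear for $r\le1$. Otherwise put $i=\min(e-e_1,\,e_1+a)$. Then $i\equiv e-e_1\pmod2$ and $e_2\le i\le e-e_1$, so by induction $V_i$ occurs in $V_{e_2}\otimes\dots\otimes V_{e_r}$. Also $|e_1-a|\le i\le e_1+a$, so $V_a$ occurs in $V_{e_1}\otimes V_i$. $\square$

For $R\ge1$, call a brick *central of radius $R$* if its support is $[1-R,R]$ and $Q_1>Q_2>\dots>Q_R$. By Fact 6, if $f$ is a brick of length $e$ and $m\ge1$, then
$$[m+1][m]^*ff^*\ \text{ is central of radius } m+e. \tag{4}$$

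**Lemma 7 (Brick Decomposition).** *For every Frobenius meander, one can choose heights, an integer $R\ge0$, and expressions for $S$ and for all block histograms as sums of bricks, with the following properties.*

1. *The support of each brick of a bottom block meets $\{-1,0\}$. The support of each brick of a top block meets $\{0,1\}$. All these supports lie in $[-R,R]$.*
2. *Each brick $Q$ of $S$ satisfies $s(Q)\le2$ and $s(Q)+w(Q)\le R+1$.*
3. *If $R\ge1$, then some brick of $S$ is central of radius $R$.*

*Proof:* We use induction on the number of moves in Lemma 3. For one vertex, take height $0$ and $R=0$; here $S=0$. The three properties are invariant under flipping, so it suffices to consider a move $\beta_m$ or $\beta_m^0$. Expand (2) and (3) using the given decompositions of $C$ and $D$.

We first choose the new $R$. Let $f$ be a brick of $D$. By (3) and (4), the new $S$ contains a central brick whose radius is the length of $[m+1]f$. If $m\ge2$, the same is true of $[m]g$ for each brick $g$ of $C$. Let $R$ be the maximum of these lengths and its old value. Then $R\ge m$, and Property 3 holds.

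The bricks $[m+1]f$, and $[m]g$ when $m\ge2$, have $0$ in their supports and have length at most $R$. Their supports therefore lie in $[-R,R]$. When $m=1$, the brick $[m]g=g$ is unchanged. The new top bricks are $q[m]f$ and, when $m\ge2$, $q[m-1]g$. Their supports meet $\{0,1\}$ and are contained in those of $[m+1]f$ and $[m]g$, respectively. This proves Property 1.

The old bricks of $S$ still satisfy Property 2. A new one has the form $Q=Pfg^*$, where $P$ is one of the four coefficients in (3), and $f$ and $g$ now denote bricks of either $C$ or $D$. Let the supports of $P,f,g$ be $[s_0,t_0]$, $[s_1,t_1]$, $[s_2,t_2]$. Then
$$s_0\le1,\qquad t_0\le m,\qquad s_1\le0,\qquad t_2\ge-1.$$
Hence $s(Q)=s_0+s_1-t_2\le2$.

We also have $s_0+t_1\le R$. This is immediate if $s_0\le0$. If $s_0=1$, then $m=1$ and $f$ is a brick of $D$, so it follows from Property 1 for the new brick $[2]f$.

Finally, $w(Q)$ is at most the length of one of $P$, $f$, $g$. Accordingly, $s(Q)+w(Q)$ is at most one of
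$$t_0+s_1-t_2,\qquad s_0+t_1-t_2,\qquad s_0+s_1-s_2.$$
Each of these is at most $R+1$. $\square$

We can now prove the main result.

**Theorem 8.** *Consider a Frobenius meander with at least two vertices, $b$ blocks in total, and largest eigenvalue $N$. Then $h_1-h_2\ge b-2>0$. Moreover, for all $k<l\le N$:*

1. *$h_k\ge h_l$ if $k+l\ge N+2$;*
2. *$h_k>h_l$ if $k+l\ge N+3$.*

*In particular, $h_k\ge h_N$ for $1\le k\le N$, and $h_k>h_{k+1}$ for $N/2+1\le k\le N$.*

*Proof:* Each $(1-q)F$ in (1) has at least two nonzero integer coefficients. Thus $h_1-h_2\ge b-2$. Also $b\ge3$, since the first top and bottom blocks have different sizes.

Suppose $k+l\ge N+2$, and use the decomposition of Lemma 7. Every brick of $S$ has support $[s,t]$ with $s\le2$ and $t\le N$. Hence $k+l\ge s+t$, so $k$ is at least as close to the center of the brick as $l$ is. Fact 6 gives $Q_k\ge Q_l$ for every brick $Q$ of $S$, and therefore $h_k\ge h_l$.

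Now suppose $k+l\ge N+3$, so that $k\ge3$. It suffices to find one brick for which the inequality is strict. Choose a brick $Q$ of $S$ with support $[s,N]$.

**Case 1.** $l>s+w(Q)$.

We have $k\le l-1$ and $k+(l-1)\ge s+N$. Thus $l-1$ is at least $(s+N)/2$, and it is at least $s+w(Q)$. Fact 6 gives $Q_k\ge Q_{l-1}>Q_l$.

**Case 2.** $l\le s+w(Q)$.

By Property 2 of Lemma 7, $3\le k<l\le R+1$. The central brick of radius $R$ then has a strictly larger coefficient at $k$ than at $l$. $\square$

To show that the thresholds are nearly optimal, we use three operations. The first two are the endpoint extension and the full fold of Coll [3]. Call a Frobenius meander *pointed* if its last vertex is a top block by itself, and give that vertex height $0$.

1. **Extension.** In a pointed meander, replace the top block $\{n\}$ by $\{n,n+1\}$ and $\{n+2\}$, and add the bottom block $\{n+1,n+2\}$. This lengthens the path by two vertices, of heights $1$ and $0$. It adds $1+q$ to $W$ and $2(1+q)$ to $S$.
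2. **Fold.** In any Frobenius meander, apply $\beta_1^0$, and then apply $\beta_1$ until one bottom block remains. Each old bottom block $F$ gives a top block $qF$, and the new bottom block is $(1+q)W$. So $W$ becomes $(1+q)W$, and $S$ increases by $(1+q)WW^*$ by Lemma 2.
3. **Top Fold.** In a pointed meander with $n\ge2$, apply $\tau_1^0$, and then apply $\tau_1$ until two top blocks remain. This replaces $W$ by $1+(1+q^{-1})(W-1)$. For $n=1$, do nothing.

All three operations take pointed meanders to pointed meanders. The next statement is read off from the family constructed in [3].

**Proposition 9.** *If $3\le k<l$ and $k+l\le N-2$, then some Frobenius parabolic meander has largest eigenvalue $N$ and satisfies $h_k<h_l$.*

*Proof:* Choose $a,b$ with $a+b=N+1$ and $|a-b|\le1$. Apply $\beta_{a-1}^0$ and $\beta_{b-1}^0$ to the one-vertex meander. The result is pointed, has histogram $[a][b]$, and has a spectrum $S_0$ with eigenvalues at most $N-1$. Extend $r$ times and fold. Then
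$$S=S_0+2r(1+q)+(1+q)WW^*,\qquad W=[a][b]+r(1+q),$$
and the largest eigenvalue is $N$.

In degrees at least $3$, the only term depending on $r$ is $r\,q^{-1}[2]^2[a][b]$. This brick has support $[-1,N]$. By Fact 6, its coefficients strictly decrease with the distance from $(N-1)/2$. Since $l$ is closer to that point than $k$ is, we have $h_l>h_k$ for large $r$. $\square$

*4.2. The center*

Put $p_k=h_k-h_{k+1}$. Throughout this subsection, $q=e^{i\theta}$ with $0\le\theta\le\pi$, and $\sin k\theta/\sin\theta$ is extended continuously to the endpoints. To a Frobenius meander $M$ we attach the positive measure
$$d\mu_M=\tfrac1\pi(1-\cos\theta)\,G\,d\theta=\tfrac1{2\pi}\sum_F|(1-q)F|^2\,d\theta .$$

**Lemma 10.** *For all $k\ge1$,*
$$\int_0^\pi\frac{\sin k\theta}{\sin\theta}\,d\mu_M=p_k+2(-1)^{k-1}.$$

*Proof:* Call the integral $I_k$, so that $I_0=0$. For $k\ge0$,
$$I_k+I_{k+1}=\frac1\pi\int_0^\pi\big(\cos k\theta-\cos(k+1)\theta\big)G\,d\theta=G_k-G_{k+1}.$$
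By Lemma 2, this equals $p_1+2$ for $k=0$, and $p_k+p_{k+1}$ for $k\ge1$. The claim follows by induction. $\square$

In the limit, positivity of this measure is the only constraint on the differences $p_k$.

**Theorem 11.** *For a real sequence $(x_k)_{k\ge1}$, the following are equivalent.*

1. *Along some sequence of Frobenius meanders, $p_1\to\infty$ and $p_k/p_1\to x_k$ for every $k$.*
2. *The same holds along some sequence of Frobenius parabolic meanders.*
3. *There is a probability measure $\nu$ on $[0,\pi]$ with $x_k=\int\frac{\sin k\theta}{\sin\theta}\,d\nu$ for every $k$.*

**Remark** By Robertson's representation [14], Condition 3 says that $\sum x_kz^k$ is a normalized typically real function on the unit disc.

*Proof:* Clearly 2 implies 1. The mass of $\mu_M$ is $p_1+2$, so 1 implies 3 by Lemma 10 and weak compactness.

Let $\mathcal K$ be the set of weak limits of $\mu_M/(p_1+2)$ along sequences of Frobenius parabolic meanders with $p_1\to\infty$. A diagonal argument shows that $\mathcal K$ is closed. By Lemma 10, it remains to show that $\mathcal K$ contains every probability measure.

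Call a nonzero continuous function $Z$ on $[0,\pi]$ *attainable* if the probability measure proportional to
$$|1+q|^6\,|(1-q)Z|^2\,d\theta$$
lies in $\mathcal K$. Positive multiples of attainable functions are attainable. So is any nonzero continuous $Z$ for which $(1-q)Z$ is an $L^2$ limit of functions $(1-q)Z_j$ with $Z_j$ attainable.

**Step 1.** *The histogram $W$ of any Frobenius meander is attainable.*

Fold the meander, so that its only bottom block is $F=(1+q)W$. Apply $\beta_1^0$ and then $\tau_1^0$. By (2), the first bottom block is again $F$, and each side has gained one block $(1+q)F$. After $r$ such pairs of moves, the total histogram is $(1+r(1+q))F$, and $G=O(r)$. Fold once more. Then
$$G=r^2|1+q|^6|W|^2+O(r),$$
uniformly in $\theta$. Letting $r\to\infty$ proves the claim.

**Step 2.** *Put $u_j=(1+q)^j$. Every nonzero finite combination of the $u_j$ and $qu_j^*$, $j\ge1$, with nonnegative coefficients is attainable.*

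Start with one vertex. For $j=J,J-1,\dots,1$, extend $r_j$ times and then, if $j>1$, fold. This gives a pointed meander with histogram
$$W_1=(1+q)^{J-1}+\sum_j r_ju_j.$$
Using Top Folds instead gives a pointed meander with histogram
$$W_2=1+\sum_j r_j'\,qu_j^*.$$

Rotate the second meander through $180^\circ$. This preserves its heights and turns its last top block into a first bottom block of size one. Identify that vertex with the last vertex of the first meander, discarding the two blocks of size one. Two paths are joined end to end, so we obtain a Frobenius meander with histogram $W_1+W_2-1$.

Apply Step 1, let the $r_j$ and $r_j'$ grow in the prescribed proportions, and rescale.

**Step 3.** *For every nonzero real polynomial $Y$, the function $(1+q)^2Y$ is attainable.*

Write $(1+q)^2Y=\sum_{j=2}^Jy_ju_j$. The $y_j$ may be negative. We absorb them into a background that disappears in the limit. For $\frac12\le\lambda<1$, put
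$$V_\lambda=\sum_{j\ge2}(\lambda/2)^ju_j=\frac{x^2}{1-x},\qquad x=\frac{\lambda(1+q)}2 .$$
The series converges uniformly. Choose $\varepsilon>0$ with $\varepsilon|y_j|<4^{-j}$ for all $j$. Then
$$Z_\lambda=V_\lambda+qV_\lambda^*+\varepsilon(1+q)^2Y$$
is a uniform limit of combinations covered by Step 2.

Since $1-x=(1-\lambda)+\lambda(1-q)/2$ and $\operatorname{Re}(1-q)\ge0$, we have $|1-x|\ge\lambda|1-q|/2$. Hence $|(1-q)V_\lambda|\le2$, and the same bound holds for $V_\lambda^*$. For $q\ne1$, as $\lambda\to1$,
$$V_\lambda\to\frac{(1+q)^2}{2(1-q)},\qquad qV_\lambda^*\to-\frac{(1+q)^2}{2(1-q)} .$$
By dominated convergence, $(1-q)Z_\lambda\to\varepsilon(1-q)(1+q)^2Y$ in $L^2$. This proves Step 3.

Thus $\mathcal K$ contains the probability measure proportional to $|1+q|^{10}|1-q|^2|Y|^2\,d\theta$ for every nonzero real polynomial $Y$. Every real cosine polynomial is such a $Y$ times a power of $q$, and cosine polynomials are dense in $C[0,\pi]$. Hence $\mathcal K$ contains every probability measure with a continuous density compactly supported in $(0,\pi)$. These measures are weakly dense among all probability measures on $[0,\pi]$. $\square$

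**Corollary 12.** *For every $K\ge3$, each strict ordering of $h_2,\dots,h_K$ occurs for some Frobenius parabolic meander. For every $l\ge3$, some Frobenius parabolic meander has $h_l>h_1$.*

*Proof:* Choose real numbers $y_2,\dots,y_K$ in the desired order. Since $|\sin k\theta|\le k\sin\theta$, for small $\varepsilon>0$ the formula
$$d\nu=\frac2\pi\sin\theta\Big(\sin\theta+\varepsilon\sum_{k=2}^{K-1}(y_k-y_{k+1})\sin k\theta\Big)d\theta$$
defines a probability measure. Theorem 11 gives meanders with $(h_k-h_l)/p_1\to\varepsilon(y_k-y_l)$ for $2\le k<l\le K$.

For the second assertion, let $\nu$ be the point mass at $\theta=4\pi/(2l-1)\in(0,\pi)$. Then
$$\frac{h_1-h_l}{p_1}\to\sum_{k=1}^{l-1}\frac{\sin k\theta}{\sin\theta}=\frac{\cos(\theta/2)-1}{2\sin(\theta/2)\sin\theta}<0.\qquad\square$$

*4.3. Meanders with six blocks*

The constructions above, like those of [3], use more and more blocks. Our last result shows that failure of unimodality does not depend on this. A *local maximum* is a run of one or more equal consecutive multiplicities whose two neighbors are smaller.

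**Theorem 13.** *For every $r\ge1$, there is a Frobenius meander of type $\frac{a_1|a_2|a_3|a_4|a_5}{n}$ whose spectrum has at least $2r+1$ local maxima.*

*Proof:* We use two pairs of moves that increase block sizes at the same rate but shift heights in opposite directions.

Let $C,D$ be the first two bottom blocks, and let $E$ be the first top block. Put $u=q^{-1}$. By (2), the pairs "$\beta_2$ then $\tau_1$" and "$\beta_1$ then $\tau_2$" change only these three blocks. They act on the column $(C,D,E)^{T}$ by
$$U=\begin{pmatrix}0&0&u\\1+q&1+q+q^2&0\\q&q+q^2&1+u\end{pmatrix},\qquad
V=\begin{pmatrix}0&1&u+u^2\\1&1+q&0\\0&1+q&1+u+u^2\end{pmatrix}.$$
The characteristic polynomial of $U$ is
$$(y-1)\big(y^2-(u+1+q+q^2)y+q\big),$$
and that of $V$ is obtained by exchanging $q$ and $u$.

At $q=1$, both matrices are nonnegative and primitive, with eigenvalues $1$ and $2\pm\sqrt3$. Put $\Lambda=2+\sqrt3$. For $q=e^{i\theta}$ near $1$, their leading eigenvalues are $e^{i\theta/2}\Lambda(\theta)$ and $e^{-i\theta/2}\Lambda(\theta)$. Here $\Lambda(\theta)=\Lambda+O(\theta^2)$ is the larger root of
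$$y^2-2\big(\cos\tfrac\theta2+\cos\tfrac{3\theta}2\big)y+1=0.$$
Fix a real number $t$, and set $q=e^{it/L}$ and $x=e^{it/2}$. As $L\to\infty$,
$$\Lambda^{-L}U^L\to xP,\qquad \Lambda^{-L}V^L\to x^{-1}P', \tag{5}$$
where $P$ and $P'$ are the Perron projections at $q=1$. All their entries are positive.

Consider a Frobenius meander with bottom blocks $F_1,F_2$ and top blocks $F_3,\dots,F_6$. One is obtained from a single vertex by applying $\beta_1^0$ three times and $\tau_1^0$ once. A *round* consists of the following moves, with blocks listed from left to right.

| Moves | Bottom blocks | Top blocks |
|---|---|---|
| $U$, $L$ times | $C_1,\ D_1$ | $E_1,\ F_4,\ F_5,\ F_6$ |
| $\tau_1$, three times | $uF_6,\ uF_5,\ uF_4,\ C_1,\ D_1$ | $H$ |
| $\beta_1$ | $uF_6+(1+u)F_5,\ uF_4,\ C_1,\ D_1$ | $F_5,\ H$ |
| $V$, $L$ times | $C_2,\ D_2,\ C_1,\ D_1$ | $E_2,\ H$ |
| $\beta_1$, twice | $C_2+(1+q)(D_2+C_1),\ D_1$ | $qC_1,\ qD_2,\ E_2,\ H$ |

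Here $H=E_1+(1+u)(F_4+F_5+F_6)$. The result again has two bottom blocks and four top blocks, which we rename $F_1,\dots,F_6$.

Let $\Sigma_j=\{-j,-j+2,\dots,j\}$. We claim that after $j$ rounds:

- each $\Lambda^{-jL}F_i(e^{it/L})$ converges to a Laurent polynomial $\phi_i(x)$ with nonnegative coefficients;
- both $\phi_1+\phi_2+\phi_3$ and $\phi_4+\phi_5+\phi_6$ have exponent set $\Sigma_j$.

This is clear for $j=0$. In the next round, normalize by $\Lambda^{-(j+1)L}$. By (5), the limits of $C_1,D_1,E_1,H$ each have exponent set $\Sigma_j+1$, and those of $C_2,D_2,E_2$ each have exponent set $\Sigma_j-1$. The last row of the table proves the claim. It also shows that the new $\phi_1$ alone has exponent set $\Sigma_{j+1}$.

Perform $r$ rounds and then apply $\beta_1$ once more. The resulting Frobenius meander has one bottom block and five top blocks. The limit of its bottom block has exponent set $\Sigma_r$, and the other limits have exponents in $\Sigma_r$. By Lemma 2,
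$$\frac{S(e^{it/L})}{S(1)}\to\sum_{j=-r}^rc_je^{ijt},\qquad\text{with every } c_j>0.$$
By Lévy's continuity theorem, the measures $\sum_k h_k\delta_{k/L}/S(1)$ converge weakly to $\sum_jc_j\delta_j$.

Thus, for $|j|\le r$, the proportion of eigenvalues $k$ with $|k/L-j|<\frac14$ tends to $c_j$. The proportion in each of the two adjacent intervals of length $\frac12$ tends to zero. For large $L$, the largest multiplicity near $jL$ therefore exceeds the smallest multiplicity in each adjacent interval. This gives $2r+1$ distinct local maxima. $\square$

## 5. Conclusion

Consider the inequality $h_k\ge h_l$, with $3\le k<l\le N$. Theorem 8 proves it for all Frobenius meanders when $k+l\ge N+2$, and Proposition 9 refutes it when $k+l\le N-2$. We have not settled the three intermediate values of $k+l$. We expect the examples of Proposition 9 to be extremal.

**Conjecture 14.** *In every Frobenius meander, $h_k\ge h_l$ whenever $1\le k<l\le N$ and $k+l\ge N-1$.*

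Strict unimodality holds with three blocks [2] and fails with six by Theorem 13. Our construction uses two separate triples of blocks, so it says nothing about the cases in between.

**Question 15.** *Is the spectrum of every Frobenius meander with four or five blocks strictly unimodal?*

Our results concern $\mathfrak{sl}(n)$ only. Since unbrokenness holds in every Lie type [1], it is natural to look for a version of Theorem 8 in the other types.
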